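\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\newtheorem{Claim}{Claim}

\begin{document}

\mainmatter

\title{Bounding the Size of Superconcentrators by Local Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how few edges a superconcentrator with $N$ inputs and $N$ outputs can have. The upper bound has been lowered many times and has reached $25.3N+o(N)$ \cite{KR}. The lower bound $5N-o(N)$ of Lev and Valiant \cite{LV} dates from 1983.

In this paper, we raise the lower bound to $\frac{13}{2}N-o(N)$. The proof uses a weighted form of the tail changes which F\"{u}rer and Yu \cite{FY} introduced for the $k$-Set Packing problem. It needs disjoint paths only between sets of polylogarithmic size, and between all inputs and all outputs. On the other hand, we construct networks with $(\frac{13}{2}+\epsilon)N$ edges which provide these paths, even for sets of size up to a small constant fraction of $N$. Hence $\frac{13}{2}$ is the exact constant for this relaxed problem.
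\end{abstract}

\section{Introduction}

A {\it network} is a directed acyclic graph with a set $I$ of $N$ inputs of in-degree 0 and a disjoint set $O$ of $N$ outputs of out-degree 0. It is a {\it superconcentrator} if for every $k\leq N$, any $k$ inputs are joined to any $k$ outputs by $k$ vertex-disjoint paths. Valiant \cite{Valiant} studied these graphs as a route to circuit lower bounds and discovered that $O(N)$ edges suffice. The best possible constant has been open ever since. It was reduced to $39$ by Pippenger \cite{Pippenger}, to $36$ by Bassalygo \cite{Bassalygo}, to $28$ by Sch\"{o}ning \cite{Schoening}, and to $25.3$ by Kolmogorov and Rol\'{\i}nek \cite{KR}. In the other direction, Lev and Valiant \cite{LV} proved that $5N-o(N)$ edges are necessary. We know of no later improvement of their bound.

Our tools come from local search for the $k$-Set Packing problem. There, one shows that a sparse conflict graph contains a small violation of Hall's condition, which is a local improvement. Vertices of degree 2 are handled by finding a {\it binocular}, a subgraph of logarithmic size with more edges than vertices \cite{BF,Halldorsson,SW}. F\"{u}rer and Yu \cite{FY} bring vertices of higher degree into this argument by first performing {\it tail changes}. These are swaps which gain nothing by themselves but remove conflicts of other vertices. In a network, a small violation of Hall's condition is a small cut next to the inputs or next to the outputs.

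In this paper, we prove that every superconcentrator has at least $\frac{13}{2}N-o(N)$ edges. The absence of small cuts forces about three edges per input and three edges per output. The difficulty is that an edge may serve both sides. We limit this sharing by splitting a topological order at three places. At the middle place, neither side has cuts of less than half a vertex per terminal. To use this information, we extend tail changes to vertices of weight $\frac12$. We also show that $\frac{13}{2}$ cannot be improved without routing sets of size $\Omega(N)$ other than $I$ and $O$ themselves. We do not determine the optimal constant for superconcentrators, which now lies between $6.5$ and $25.3$.

{\bf Related works.} Lev and Valiant \cite{LV} also showed that superconcentrators of in-degree two have $4N-o(N)$ vertices. We do not improve that bound. Short cycles have been used for lower bounds on linear circuits by Chashkin \cite{Chashkin}. Alon and Capalbo \cite{AC} have given explicit superconcentrators with $44N+o(N)$ edges. When the depth is bounded, the optimal size is superlinear, and its order of magnitude is known \cite{DDPW,Pudlak,RT}. For $k$-Set Packing, the ratio $\frac{k+1}{3}+\epsilon$ of \cite{FY} was obtained earlier by Cygan \cite{Cygan}, and in quasi-polynomial time by Cygan, Grandoni and Mastrolilli \cite{CGM}. It has recently been improved for large $k$ \cite{HM}.

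The rest of the paper proceeds as follows. Section 2 recalls binoculars and splits a network into two halves. Section 3 introduces weighted tail changes and counts the edges of one half. Section 4 derives the main results. Section 5 gives the matching construction, and Section 6 concludes.

\section{Preliminaries}

\subsection{Local improvements and small cuts}

We call a network a {\it $K$-local superconcentrator} if the required paths exist for all $k\leq K$ and for $k=N$. Vertices other than inputs and outputs are {\it internal}. In a directed graph, $d(v)$ is the out-degree of $v$, and $\partial X$ is the set of vertices outside $X$ with an in-neighbor in $X$. We write $k(X)=|X\cap I|$. The bracket $[\cdot]$ is 1 if its condition holds and 0 otherwise.

In Sections 2 to 4, we fix an integer $\Delta\geq 2$ and put $\epsilon=1/\Delta$ and $s=\lceil\log^2N\rceil$. We assume that $N$ is large in terms of $\epsilon$. The constants in the $O$-notation are absolute. A property holds {\it for small sets} if it holds for all sets of size at most $cs$, where $c>0$ depends only on $\epsilon$. Thus we may enlarge a set by any factor depending on $\epsilon$ before applying such a property. Sets of size $O(\Delta\log N)$ are always covered.

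We use the following lemma of Berman and F\"{u}rer. Loops and parallel edges are allowed.

\begin{lemma}[\cite{BF}, see also \cite{SW,FY}]
\label{lemma:binocular}
A multigraph with $\nu\geq 1$ vertices and at least $(1+1/\Delta)\nu$ edges has a subgraph with more edges than vertices and with $O(\Delta\log(\nu+1))$ edges.
\end{lemma}

\subsection{Partitioning the network}

Let $G$ be a $3s^2$-local superconcentrator with at most $7N$ edges. We may assume that $G$ has no parallel edges, and that every internal vertex has an incoming and an outgoing edge. Let $v_1,\ldots,v_n$ be the internal vertices in a topological order. Put $P_j=\{v_1,\ldots,v_j\}$ and $Q_j=\{v_{j+1},\ldots,v_n\}$ for $0\leq j\leq n$.

An {\it input piece at $j$} is a set $X\subseteq I\cup P_j$ with $|X|\leq s$ and $k(X)\geq 1$. Its {\it border} is $\partial X\cap P_j$. The piece has {\it type 0} if its border is empty. For $\alpha\in\{\frac12,1\}$, it has {\it type $\alpha$} if its border has fewer than $\alpha k(X)$ vertices. {\it Output pieces at $j$} are defined in the same way in the reversed graph, with $O$ and $Q_j$ in place of $I$ and $P_j$. A kind of pieces is {\it abundant} if there are at least $N^{2/3}$ pairwise disjoint pieces of this kind.

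\begin{lemma}
\label{lemma:pieces}
Let $\alpha\in\{0,\frac12,1\}$ and $j'\in\{j,j+1\}$. The input pieces of type $\alpha$ at $j$ and the output pieces of type $1-\alpha$ at $j'$ are not both abundant.
\end{lemma}

\begin{proof}
Suppose they are. Then there are $N^{2/3}/s$ disjoint input pieces with the same number $k_1$ of inputs, and as many disjoint output pieces with the same number $k_2$ of outputs. Choose $3k_2$ of the former and $3k_1$ of the latter at random, and let $X$ and $Y$ be their unions. The expected number of edges from $X$ to $Y$ is at most $7N(3s^2/N^{2/3})^2<1$. We fix a choice with no such edge. The set $X$ contains $k=3k_1k_2\leq 3s^2$ inputs, and $Y$ contains $k$ outputs.

Let $W$ consist of the borders of the chosen pieces, together with $v_{j'}$ if $j'=j+1$. The borders have size at most $\alpha k_1$ on one side and at most $(1-\alpha)k_2$ on the other. On at least one side the inequality is strict, and then the gap is at least $\frac12$. Hence $|W|\leq k-\frac32+1<k$.

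Consider a path from $X\cap I$ to $Y\cap O$ which avoids $W$. Its vertices in $I\cup P_j$ form an initial segment, and they all lie in $X$. Its remaining vertices are in $Q_{j'}\cup O$, and they all lie in $Y$. So it uses an edge from $X$ to $Y$, which does not exist. Thus $W$ meets all these paths, a contradiction. $\square$
\end{proof}

Single inputs are pieces of type 0 at $0$, and single outputs are pieces of type 0 at $n$. By Lemma \ref{lemma:pieces}, input pieces of type 1 at $n$ are not abundant. Let $j_\alpha$ be the least $j$ at which input pieces of type $\alpha$ are not abundant. A piece of a given type also has every larger type, so $1\leq j_0\leq j_{1/2}\leq j_1\leq n$. Applying Lemma \ref{lemma:pieces} to $j_\alpha-1$ and $j_\alpha$, we see that output pieces of type $1-\alpha$ at $j_\alpha$ are not abundant either. We partition the internal vertices into
\[
M_1=P_{j_0},\qquad M_2=P_{j_{1/2}}\setminus P_{j_0},\qquad M_3=P_{j_1}\setminus P_{j_{1/2}},\qquad M_4=Q_{j_1}.
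\]

\begin{definition}[Half]
A {\bf half} is a directed acyclic graph $D$ with at most $7N$ edges and a set $I$ of $N$ sources, called inputs, whose other vertices all have an incoming edge and are partitioned into $F$ and $H$. Some vertices are {\bf marked}, and at most $\epsilon N$ vertices are {\bf blocked}. Every set $X$ of at most $s$ unblocked vertices satisfies:
\begin{itemize}
\item[(H1)] if $X\subseteq I\cup F$ and $k(X)\geq 1$, then $\partial X$ meets $F$;
\item[(H2)] $|\partial X|\geq k(X)/2$;
\item[(H3)] $|\partial X|\geq k(X)$ if no vertex of $X$ is marked.
\end{itemize}
\end{definition}

The {\it front half} of $G$ is induced by $I\cup M_1\cup M_2$, with $F=M_1$ and $H=M_2$. We mark a vertex if it has an out-neighbor in $M_3$. The {\it back half} is the reverse of the graph induced by $M_3\cup M_4\cup O$, with sources $O$, $F=M_4$ and $H=M_3$. We mark a vertex if in $G$ it has an in-neighbor in $M_2$.

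\begin{corollary}
\label{cor:halves}
With suitable blocked vertices, both of these graphs are halves.
\end{corollary}

\begin{proof}
In the front half, a set violating (H1), (H2) or (H3) is an input piece of type $\alpha$ at $j_\alpha$, for $\alpha=0,\frac12,1$ respectively. In the back half, it is an output piece of type $\alpha$ at $j_{1-\alpha}$. None of these six kinds is abundant. For each kind, we take a maximal family of disjoint pieces and block its vertices. This blocks at most $6sN^{2/3}\leq\epsilon N$ vertices, and every violating set contains one of them. $\square$
\end{proof}

\section{Counting Edges with Tail Changes}

In this section, we show that a half has about three edges per input, where a mark on an input or on a vertex of $F$ counts as an edge.

\subsection{Weighted tail changes}

Consider a bipartite conflict graph with parts $A$ and $B$, in which every $u\in B$ has a weight $\omega(u)\in\{\frac12,1\}$. Let $\Gamma(X)\subseteq A$ be the neighborhood of $X\subseteq B$. {\it Hall's condition} for $X$ is $|\Gamma(X)|\geq\omega(X)$.

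\begin{definition}[Tail change]
A {\bf tail change} is a nonempty set $X\subseteq B$ with $|X|\leq\Delta$ and $\omega(X)=|\Gamma(X)|$, such that $X\cup\Gamma(X)$ induces a connected graph. Performing it deletes $X$ and $\Gamma(X)$. Tail changes are {\bf consistent} if their neighborhoods are pairwise disjoint.
\end{definition}

With unit weights, this is a swap of equally many sets as in \cite{FY}. As there, we work in layers and stop at a layer which adds little.

\begin{lemma}
\label{lemma:tail}
Let $D$ be a directed acyclic graph with at most $8N$ vertices and out-degrees at most $\Delta$. Let $w(v)\in\{\frac12,1\}$ for every source $v$, and $w(v)=0$ otherwise. Let $Z$ be a set of non-sources of out-degree 0. If $|\partial X|\geq w(X)$ holds for small sets $X$ disjoint from $Z$, then
\[
\sum_{v\notin Z}\bigl(d(v)-1-2w(v)\bigr)\geq -O(\epsilon N+|Z|).
\]
\end{lemma}

\begin{proof}
We build a conflict graph. The part $A$ has a copy of every non-source, and the part $B$ has a copy of every vertex outside $Z$. We join $u\in B$ to the copies in $A$ of its out-neighbors, and to its own copy in $A$ if there is one. Put $\omega(u)=w(u)$ for sources and $\omega(u)=1$ otherwise. Then $|\Gamma(X)|-\omega(X)=|\partial X|-w(X)$, so Hall's condition holds for small sets. Define
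\[
\Phi=|A|+\sum_{u\in B}\bigl(\deg(u)-1-2\omega(u)\bigr).
\]
The sum in the lemma equals $\Phi-|Z|$.

{\bf Performing tail changes.} In each round, we choose a maximal consistent family of tail changes in the current graph and perform all of them. Among the first $\Delta^2$ rounds, there is one whose family has at most $8N/\Delta^2$ members. We stop just before this round. Let $T$ be the union of the neighborhoods of its members. Then $|T|\leq 8\epsilon N$, and every tail change of the final graph has a neighbor in $T$.

Hall's condition for small sets survives each round. Indeed, take a set $X$ after the round, and add to it every tail change of the round which deleted one of its neighbors. This increases the weight and the size of the neighborhood by the same amount. It enlarges $X$ by a factor of at most $1+\Delta(\Delta+1)$.

Next, consider a performed tail change $X$. Let $e$ be the current number of edges at $X$, and let $o$ be the number of other edges at $\Gamma(X)$. Performing $X$ decreases $\Phi$ by
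\[
|\Gamma(X)|+e+o-|X|-2\omega(X)=e+o-|X|-|\Gamma(X)|\geq o-1,
\]
where the inequality follows from connectivity.

Suppose that $o=0$ and that $\Gamma(X)$ avoids $Z$. A deleted vertex of $B$ has no surviving neighbor. Hence for every $v\in\Gamma(X)$, the set $X$ contains the copies of $v$ and of all its in-neighbors. Take $v$ to be topologically first in $\Gamma(X)$. A non-source in $X$ has its other copy in $\Gamma(X)$: that copy cannot have been deleted, since the first vertex of $\Gamma(X)$ is preceded only by vertices whose tail changes are treated below. To avoid any case distinction, we argue by weights. The set $X$ contains the $|\Gamma(X)|$ copies of the vertices of $\Gamma(X)$, each of weight 1. It also contains an in-neighbor of $v$, which is not in $\Gamma(X)$ by the choice of $v$. So $\omega(X)\geq|\Gamma(X)|+\frac12$, a contradiction.

Thus at most $|Z|$ tail changes increase $\Phi$, each by at most 1. It remains to show that $\Phi\geq-O(\epsilon N)$ in the final graph.

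{\bf The final graph.} By Hall's condition, every vertex of $B$ has a neighbor. Negative terms of $\Phi$ come from three kinds of vertices. A vertex of weight 1 and degree 1 contributes $-2$. It is a tail change, and two such vertices have different neighbors, so there are at most $|T|$ of them. A vertex of weight 1 and degree 2 contributes $-1$. We view it as an edge of an auxiliary multigraph $J$ on $A$. A vertex of weight $\frac12$ and degree 1 also contributes $-1$. We view it as a {\it token} on its neighbor.

Consider a component of $J$ with $\nu<\Delta$ vertices, $e\geq\nu-1$ edges and $\tau$ tokens. Hall's condition gives $e+\tau/2\leq\nu$. So $e+\tau\leq\nu$, unless the component is a tree with two tokens. In that case $e+\tau=\nu+1$, and the edges and tokens form a tail change. There are at most $|T|$ such components.

Let the other components have $a$ vertices in total. By Lemma \ref{lemma:binocular} and Hall's condition, they have at most $(1+\epsilon)a$ edges. For each of their tokens, fix a subtree with $\Delta$ vertices containing it. No vertex lies in three of these subtrees. Otherwise a spanning tree of their union, together with the three tokens, would violate Hall's condition. Hence these components have at most $2\epsilon a$ tokens.

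Altogether, $\Phi\geq-3|T|-3\epsilon a\geq-O(\epsilon N)$. $\square$
\end{proof}

\subsection{Analysis of one half}

\begin{theorem}
\label{thm:half}
Let a half have $e$ edges, $m$ marked vertices in $I\cup F$, and $u$ unmarked vertices in $H$. Then $e+m\geq 3N+u/2-O(\epsilon N)$.
\end{theorem}

\begin{proof}
Let $\mu(v)=[v\text{ is marked}]$. We give every vertex the {\it score}
\[
\sigma(v)=
\begin{cases}
d(v)+\mu(v)-3 & \text{if } v\in I,\\
d(v)+\mu(v) & \text{if } v\in F,\\
d(v)-\frac12(1-\mu(v)) & \text{if } v\in H.
\end{cases}
\]
We have to show that the total score is at least $-O(\epsilon N)$. First, we also block the at most $7\epsilon N$ vertices of out-degree greater than $\Delta$.

{\bf Removing sinks.} For $i\geq1$, let $S_i$ consist of the unblocked vertices of $F\cup H$ which are not in $S_1\cup\cdots\cup S_{i-1}$ but have all their out-neighbors there. Since $|F\cup H|\leq 7N$, there is an $i\leq\Delta$ with $|S_i|\leq7\epsilon N$. We block $S_i$, and we delete the vertices of $S_1,\ldots,S_{i-1}$ one by one, layer by layer. Whenever we delete a marked vertex, we mark its in-neighbors.

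No deletion increases the total score. A marked sink has nonnegative score, and each in-neighbor loses an edge and gains at most a mark. An unmarked sink has score at least $-\frac12$, and it has an in-neighbor, whose score drops by 1.

Given a set $X$ of remaining unblocked vertices, add to it all deleted vertices reachable from it. Restricting to those reached through deleted vertices only, we obtain a set of size at most $\Delta^\Delta|X|$. Its old boundary is the new boundary of $X$, and it had no marks if $X$ has none now. So (H2) and (H3) still hold for small sets. Every unblocked input $x$ still has an out-neighbor in $F$. Otherwise $x$ and the vertices reachable from it through deleted vertices of $F$ would violate (H1). Moreover, every unblocked vertex now has out-degree at least 1.

{\bf Removing harmless vertices.} Call an unblocked input {\it thin} if it has out-degree 1. Its out-neighbor is in $F$. By (H2), no vertex has three thin in-neighbors. We delete the blocked inputs, the inputs of out-degree at least 3, and the thin inputs whose out-neighbor is blocked. Then we delete all edges leaving blocked vertices, and all vertices which are not reachable from a remaining input.

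From now on we count only the scores of the remaining unblocked vertices. These vertices have kept all their outgoing edges. Among the scores we ignore, $O(\epsilon N)$ are negative, and each is at least $-3$.

Below, $v$ ranges over the remaining unblocked vertices of $F\cup H$. Let $t(v)\leq2$ be the number of thin in-neighbors of $v$, so that $t(v)=0$ on $H$. Let $Y$ be the set of unmarked $v$ with $t(v)=d(v)=2$. Let $Y_0$ consist of the vertices of $Y$ with in-degree exactly 2, and put $Y_1=Y\setminus Y_0$. We need two inequalities. The first uses (H3) and the second uses (H2).

\begin{Claim}
\label{claim:one}
The number of unmarked inputs is at most
\[
\sum_v\bigl(1-[d(v)=1,\ \mu(v)=0]-[v\in Y_0]\bigr)+O(\epsilon N).
\]
\end{Claim}

\begin{Claim}
\label{claim:two}
Let $h(v)=d(v)-1-t(v)-[v\in Y_1]$. Then $\sum_v h(v)\geq-O(\epsilon N)$.
\end{Claim}

A remaining input has score $-[\text{it is unmarked}]-[\text{it is thin}]$. By Claim \ref{claim:one}, the total score is therefore at least $\sum_v g(v)-O(\epsilon N)$, where
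\[
g(v)=\sigma(v)-1-t(v)+[d(v)=1,\ \mu(v)=0]+[v\in Y_0].
\]
The following table lists all cases.
\[
\begin{array}{l|c|c}
 & g(v) & h(v)\\ \hline
v\in F,\ d=1 & 1-t & -t\\
v\in Y_0 & 0 & -1\\
v\in Y_1 & -1 & -2\\
v\in F\setminus Y,\ d\geq2 & \ d+\mu-1-t\ & \ d-1-t\ \\
v\in H,\ \mu=1 & d-1 & d-1\\
v\in H,\ \mu=0,\ d=1 & 1/2 & 0\\
v\in H,\ \mu=0,\ d\geq2\ & d-3/2 & d-1
\end{array}
\]
In every row, $2g(v)\geq h(v)$. The first row uses $t\leq2$, and in the fourth row $g(v)\geq0$ because $v\notin Y$. The theorem now follows from Claim \ref{claim:two}. $\square$
\end{proof}

It remains to prove the claims. They treat the vertices of $Y$ separately because these are the only ones for which the plain degree count gives $2g<h$.

\begin{proof}[Claim \ref{claim:one}]
We define a multigraph $J$ on the remaining vertices of $(F\cup H)\setminus Y_0$, including the blocked ones. It has three kinds of edges.
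\begin{enumerate}
\item An unmarked input $x$ with no out-neighbor in $Y_0$ gives an edge joining its out-neighbors, or a loop if $x$ is thin. This edge is represented by $\{x\}$.
\item An unmarked input $x$ with an out-neighbor $y\in Y_0$ gives an edge joining the two out-neighbors of $y$. This edge is represented by $\{x,y\}$.
\item An unmarked $v$ with $d(v)=1$ gives an edge joining $v$ to its out-neighbor. This edge is represented by $\{v\}$.
\end{enumerate}
No endpoint lies in $Y_0$, since vertices of $Y_0$ have out-degree 2 and only thin in-neighbors.

Take a small set of edges spanning $\nu$ vertices, with $m_1$ edges of the first two kinds and $m_2$ edges of the third kind. The union $X$ of their representatives is unmarked, contains $m_1$ inputs, and satisfies $|\partial X|\leq\nu-m_2$. By (H3), $m_1+m_2\leq\nu$. So $J$ has no small binocular. By Lemma \ref{lemma:binocular}, the number of its edges exceeds the number of its vertices by at most $7\epsilon N$. Since $O(\epsilon N)$ vertices are blocked, the claim follows. $\square$
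\end{proof}

\begin{proof}[Claim \ref{claim:two}]
For every $y\in Y$, delete its two thin in-neighbors and all other edges entering $y$. In the resulting graph $D'$, the sources are the inputs, which get weight $\frac12$, and the vertices of $Y$, which get weight 1.

Let $X$ be a small set of unblocked vertices of $D'$. Let $Y_X$ be the set of vertices of $Y\setminus X$ which had an in-neighbor in $X$ before the deletion. Add to $X$ the thin in-neighbors of $(X\cap Y)\cup Y_X$. Before the deletion, the enlarged set had $2w(X)+2|Y_X|$ inputs, and its boundary was the boundary of $X$ in $D'$ together with $Y_X$. By (H2), $|\partial X|\geq w(X)$ holds in $D'$.

So Lemma \ref{lemma:tail} applies to $D'$, with $Z$ the set of blocked vertices. We evaluate its sum using the out-degrees before the deletion. The inputs of $D'$ contribute $-\sum_{v\notin Y}t(v)$. A vertex $y\in Y$ contributes $d(y)-3=d(y)-1-t(y)$, and any other $v$ contributes $d(v)-1$. Finally, we subtract 1 for every deleted edge whose tail is in $D'$. There are at least $|Y_1|$ such edges. Hence the sum is at most $\sum_v h(v)$. $\square$
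\end{proof}

\section{Main Results}

We now add up the two halves and the edges between them.

\begin{theorem}
\label{thm:main}
Every $3\lceil\log^2N\rceil^2$-local superconcentrator has at least $\frac{13}{2}N-o(N)$ edges. In particular, so does every superconcentrator.
\end{theorem}

\begin{proof}
We may assume that the network $G$ has at most $7N$ edges, and we partition it as in Section 2.2. Put $L=I\cup M_1$ and $R=M_4\cup O$. Let $e(X,Y)$ be the number of edges from $X$ to $Y$. The number of edges which belong to neither half is
\[
e(L,M_3)+e(M_2,R)+e(M_2,M_3)+e(L,R).
\]
The first term is at least the number of marked vertices in $L$, and the second is at least the number of marked vertices in $R$. The third term is at least the number of marked vertices in $M_2$, and also at least the number of those in $M_3$. So it is at least half the number of marked vertices in $M_2\cup M_3$.

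By Corollary \ref{cor:halves}, Theorem \ref{thm:half} applies to both halves. Adding the two inequalities, we find that $G$ has at least
\[
6N+\tfrac12\bigl(|M_2|+|M_3|\bigr)+e(L,R)-O(\epsilon N)
\]
edges.

There are $N$ disjoint paths from $I$ to $O$. Each of them contains a vertex of $M_2\cup M_3$ or an edge from $L$ to $R$. Hence $|M_2|+|M_3|+e(L,R)\geq N$, and $G$ has at least $\frac{13}{2}N-O(\epsilon N)$ edges. Since $\epsilon$ can be arbitrarily small, the theorem follows. $\square$
\end{proof}

A {\it linear circuit} is a network in which every vertex other than an input computes a linear combination of its in-neighbors. Following Valiant \cite{Valiant}, we obtain a bound on its number of wires. It applies, for example, to Cauchy matrices and to the discrete Fourier transform of prime order.

\begin{corollary}
If all square submatrices of an $N\times N$ matrix are nonsingular, then every linear circuit computing it has at least $\frac{13}{2}N-o(N)$ edges.
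\end{corollary}

\begin{proof}
If fewer than $k$ vertices separate $k$ inputs from $k$ outputs, then the corresponding submatrix has rank less than $k$. By Menger's theorem, the circuit is therefore a superconcentrator. $\square$
\end{proof}

\section{A Matching Construction}

In this section, we show that Theorem \ref{thm:main} is tight for local superconcentrators. The construction combines long paths with random connections, as do the locality gap instance of \cite{FY} and repeat-accumulate codes \cite{DJM}.

\begin{theorem}
\label{thm:construction}
For every $\epsilon>0$ there is a $\delta>0$, such that for all large $N$ there is a $\delta N$-local superconcentrator with at most $(\frac{13}{2}+\epsilon)N$ edges.
\end{theorem}

\begin{proof}
Fix a large integer $\ell$ and put $\eta=\frac{1}{6\ell}$. We assume that $N=2n$ and that $\ell$ divides $n$. For other $N$, we round up and afterwards delete the two ends of some of the $N$ disjoint paths exhibited below.

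Take eight partitions $\pi_1,\ldots,\pi_8$ of $\{1,\ldots,n\}$ into blocks of size $\ell$. Their {\it incidence graph} joins every index to its eight blocks. We choose them such that any $\nu\leq\delta_0n$ vertices of this graph span at most $(1+\eta)\nu$ edges, where $\delta_0>0$ depends only on $\ell$. The appendix shows that this is possible. Let $\delta=\min(\delta_0/8,\frac{1}{2\ell})$.

{\bf The network.} For $1\leq i\leq n$, there are inputs $x_i,x_i'$, outputs $y_i,y_i'$, and vertices $p_i,q_i$. There are also three superconcentrators $C_1,C_2,C_3$ with $O(n/\ell)$ edges \cite{Pippenger}. Each has $3n/\ell$ inputs, called {\it entries}, and $3n/\ell$ outputs, called {\it exits}. We add the following edges, using a different entry or exit for every block and every link.
\begin{enumerate}
\item For every $i$, we add the paths $x_i\to p_i\to y_i$ and $x_i'\to q_i\to y_i'$, and the edge $p_i\to q_i$.
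\item For every block of $\pi_1$, a path runs from an exit of $C_1$ through the vertices $p_i$ of the block to an entry of $C_2$. For every block of $\pi_2$, a path runs from an exit of $C_2$ through its vertices $q_i$ to an entry of $C_3$.
\item For every block of $\pi_3$, all its $x_i$ have an edge to one entry of $C_1$. In the same way, $\pi_4$ connects the $x_i'$ to $C_1$, and $\pi_5$ connects the $x_i'$ to $C_2$.
\item For every block of $\pi_6$, one exit of $C_3$ has an edge to all its $y_i'$. In the same way, $\pi_7$ connects $C_3$ to the $y_i$, and $\pi_8$ connects $C_2$ to the $y_i$.
\item There are $n/\ell$ {\it links} from exits of $C_1$ to entries of $C_2$, and $n/\ell$ links from exits of $C_2$ to entries of $C_3$.
\end{enumerate}
The graph is acyclic and has $13n+O(n/\ell)$ edges. The paths of item 1 join $I$ to $O$ disjointly. Reversing all edges gives a graph of the same form, with the $p_i$ and $q_i$ exchanged, and with $C_1$ and $C_3$ exchanged.

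The {\it first, second and third block} of $x_i$ are the blocks of $i$ in $\pi_3,\pi_1,\pi_2$. Those of $x_i'$ are the blocks of $i$ in $\pi_4,\pi_5,\pi_2$. Consider $r\leq\delta N$ inputs, involving $a$ indices. Any $e$ of their incidences meet at least $e/(1+\eta)-a\geq e-a-\eta e$ blocks. For the first two blocks we have $e=2r$ and $a\leq r$. For all three blocks we have $e-a=2r$ and $e\leq3r$. Hence these inputs have
\begin{equation}
\label{eq:blocks}
\text{at least }(1-1/\ell)r\text{ first and second blocks, and at least }\tfrac32r\text{ blocks in all.}
\end{equation}

{\bf Cuts near the inputs.} Suppose that a set $W$ with $|W|<k\leq\delta N$ meets every path from a set $S$ of $k$ inputs to a set $T$ of $k$ outputs. An entry is {\it hit} if it ends a path from $S$ whose earlier vertices avoid $W$. Let $h_j$ be the number of hit entries of $C_j$. Let $w_I,w_p,w_q$ count the vertices of $W$ among the inputs, the $p_i$ and the $q_i$. We show that
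\begin{align}
w_I+h_1&\geq k/\ell,\label{eq:cut1}\\
w_I+w_p+h_1+h_2&\geq(1-1/\ell)k,\label{eq:cut2}\\
w_I+w_p+w_q+h_1+h_2+h_3&\geq k.\label{eq:cut3}
\end{align}
Call a block of $\pi_1,\ldots,\pi_5$ {\it paid} if its entry is hit, or if one of its vertices $p_i$ (for $\pi_1$) or $q_i$ (for $\pi_2$) is in $W$. Different paid blocks are counted by different units on the left-hand sides. The first and second blocks of every input in $S\setminus W$ are paid. This gives (\ref{eq:cut1}), and by (\ref{eq:blocks}) it gives (\ref{eq:cut2}).

For (\ref{eq:cut3}), let $S_1$ be the set of all $x_i\in S\setminus W$ with $p_i\in W$, and put $S_0=S\setminus(W\cup S_1)$. The third blocks of $S_0$ are paid as well. From every block of $\pi_1$ which belongs to members of both $S_0$ and $S_1$, select one member of $S_1$. Let $m\leq|S_0|$ be the number of selected inputs.

By (\ref{eq:blocks}), $S_0$ and the selected inputs have at least $\frac32(|S_0|+m)$ blocks, of which at most $m$ are unpaid. The vertices $p_i$ of the unselected members of $S_1$ give $|S_1|-m$ further units. So the left-hand side of (\ref{eq:cut3}) is at least
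\[
|S\cap W|+\tfrac32(|S_0|+m)-m+|S_1|-m=k+\tfrac12(|S_0|-m)\geq k.
\]
The mirror images of the three inequalities hold for $T$, with $h_j'$ counting the exits of $C_j$ which are hit from $T$ in the reversed graph.

{\bf Combining the two sides.} Let $c_j=|W\cap C_j|$, and suppose that $h_j>c_j$. Since $C_j$ is a superconcentrator, all but at most $c_j$ of its exits can be reached from $S$ on paths avoiding $W$. None of the reached exits is hit from $T$, so $h_j'\leq c_j$. If $j<3$, the links also give $h_{j+1}\geq n/\ell-c_j>c_{j+1}$.

Hence there is a $j\in\{1,2,3,4\}$ such that $h_i\leq c_i$ for $i<j$ and $h_i'\leq c_i$ for $i\geq j$. If $j=4$, then (\ref{eq:cut3}) gives $|W|\geq k$. If $j=3$, we add (\ref{eq:cut2}) and the mirror image of (\ref{eq:cut1}). They count disjoint parts of $W$, so again $|W|\geq k$. The cases $j=1,2$ are symmetric. This contradicts $|W|<k$, and Menger's theorem completes the proof. $\square$
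\end{proof}

\begin{corollary}
If $3\lceil\log^2N\rceil^2\leq K=o(N)$, then the minimum number of edges of a $K$-local superconcentrator is $(\frac{13}{2}+o(1))N$.
\end{corollary}

\section{Conclusion}

We have used weighted tail changes and binoculars to raise the lower bound on the size of superconcentrators from $5N-o(N)$ to $\frac{13}{2}N-o(N)$. The new constant is exact when only requests of size $o(N)$ and the full request have to be routed. Any further improvement must therefore use other requests of linear size, and it would be interesting to find a version of Lemma \ref{lemma:tail} at that scale. The main open question is the optimal constant for superconcentrators, between $6.5$ and $25.3$.

\begin{thebibliography}{99}

\bibitem{AC} N. Alon and M. Capalbo. Smaller explicit superconcentrators. {\it Internet Math.}, 1(2):151--163, 2004.

\bibitem{Bassalygo} L. A. Bassalygo. Asymptotically optimal switching circuits. {\it Problems Inform. Transmission}, 17(3):206--211, 1981.

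\bibitem{BF} P. Berman and M. F\"{u}rer. Approximating maximum independent set in bounded degree graphs. In {\it SODA}, pages 365--371, 1994.

\bibitem{Chashkin} A. V. Chashkin. On the complexity of Boolean matrices, graphs, and the Boolean functions corresponding to them. {\it Discrete Math. Appl.}, 4(3), 1994.

\bibitem{Cygan} M. Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. In {\it FOCS}, pages 509--518, 2013.

\bibitem{CGM} M. Cygan, F. Grandoni, and M. Mastrolilli. How to sell hyperedges: the hypermatching assignment problem. In {\it SODA}, 2013.

\bibitem{DJM} D. Divsalar, H. Jin, and R. J. McEliece. Coding theorems for ``turbo-like'' codes. In {\it Allerton Conference}, 1998.

\bibitem{DDPW} D. Dolev, C. Dwork, N. Pippenger, and A. Wigderson. Superconcentrators, generalizers and generalized connectors with limited depth. In {\it STOC}, pages 42--51, 1983.

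\bibitem{FY} M. F\"{u}rer and H. Yu. Approximating the $k$-set packing problem by local improvements. In {\it ISCO}, 2014. arXiv:1307.2262.

\bibitem{HM} M. Hajiaghayi and D. Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.

\bibitem{Halldorsson} M. M. Halld\'{o}rsson. Approximating discrete collections via local improvements. In {\it SODA}, pages 160--169, 1995.

\bibitem{KR} V. Kolmogorov and M. Rol\'{\i}nek. Superconcentrators of density 25.3. {\it Ars Combin.}, 141:269--304, 2018.

\bibitem{LV} G. Lev and L. G. Valiant. Size bounds for superconcentrators. {\it Theoret. Comput. Sci.}, 22(3):233--251, 1983.

\bibitem{Pippenger} N. Pippenger. Superconcentrators. {\it SIAM J. Comput.}, 6(2):298--304, 1977.

\bibitem{Pudlak} P. Pudl\'{a}k. Communication in bounded depth circuits. {\it Combinatorica}, 14(2):203--216, 1994.

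\bibitem{RT} J. Radhakrishnan and A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. {\it SIAM J. Discrete Math.}, 13(1):2--24, 2000.

\bibitem{Schoening} U. Sch\"{o}ning. Smaller superconcentrators of density 28. {\it Inform. Process. Lett.}, 98(4):127--129, 2006.

\bibitem{SW} M. Sviridenko and J. Ward. Large neighborhood local search for the maximum set packing problem. In {\it ICALP}, 2013.

\bibitem{Valiant} L. G. Valiant. Graph-theoretic properties in computational complexity. {\it J. Comput. System Sci.}, 13(3):278--285, 1976.

\end{thebibliography}

\section*{Appendix}

{\bf Existence of the partitions in Section 5.} Choose the eight partitions independently and uniformly, with labeled blocks. The incidence graph has at most $9n$ vertices. Fix a set of $\nu\leq\delta_0n$ of them, where $\delta_0\leq1/\ell$.

There are at most $8\nu$ pairs consisting of an index in this set and a partition. Call such a pair {\it internal} if the corresponding block is in the set too. In each partition, the blocks of the set have room for at most $\nu\ell$ indices. So any $m$ given pairs are all internal with probability at most $(\nu\ell/n)^m$.

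Hence the probability that some such set spans more than $(1+\eta)\nu$ edges is at most
\[
\sum_{1\leq\nu\leq\delta_0n}\Bigl(\frac{9en}{\nu}\Bigr)^{\nu}2^{8\nu}\Bigl(\frac{\nu\ell}{n}\Bigr)^{(1+\eta)\nu}
\leq\sum_{\nu\geq1}\bigl(2304\,e\,\ell^{1+\eta}\delta_0^{\eta}\bigr)^{\nu}.
\]
This is less than 1 when $\delta_0$ is small enough in terms of $\ell$.

\end{document}
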